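\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\K{{\cal K}}
\def\L{{\cal L}}
\def\M{{\cal M}}
\def\cR{{\cal R}}
\def\gtg{\mathfrak{g}}
\def\gtf{\mathfrak{f}}
\def\Str{\mathfrak{S}_{tr}}
\def\Ct{Cl_\tau}
\def\CG{Cl_\Gamma}
\def\CtG{Cl_{\tau\oplus\Gamma}}
\def\hotimes{\mathbin{\hat\otimes}}
\def\eps{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

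\title{A short proof of Kasparov's index theorem\\
for transversally elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kasparov's index formulas for operators which are
transversally elliptic with respect to a proper Lie group action. No
compactness is assumed. Semiclassical quantization expresses the index through
the restriction of the symbol to the covectors orthogonal to the orbits. One
rotation of a vector-valued function then yields Kasparov's formulas.
\end{abstract}

\section{Introduction}

Let a Lie group $G$ act properly and isometrically on a complete Riemannian
manifold $X$. A transversally elliptic (t-elliptic) operator $F$ on $X$ has an
index in the $K$-homology of the crossed product $C^*(G,C_0(X))$. Kasparov's
index theorem expresses this index as the $KK$-product of the symbol with a
Dirac or a Dolbeault element. It is theorem 8.18 of \cite{Ka16} and theorem
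10.3 of \cite{Ka24}. Its three formulas are proved in section 5 below.

The paper \cite{Ka24} corrects errors in \cite{Ka16} and proves the theorem
anew. That proof writes the $KK$-product as an operator on the manifold $TX$
and rotates multiplication variables into derivation variables. It needs a
calculus of operators along the orbits, and it has to control commutators which
cease to be compact during the rotation. Tian \cite{Ti} adapts the same method
to the Heisenberg calculus. We know of no other proof.

Our argument has two steps. Let $Z=T_GX$ be the space of covectors orthogonal
to the orbits. First we construct a class $[Q]\in K^0(C^*(G,C_0(Z)))$ such that
$$\ind(F)=j^G([\sigma_F|_Z])\otimes[Q]$$
for every t-elliptic $F$. The reason why $Z$ appears is simple: after
convolution over $G$, a derivative along the orbits is bounded, so it
disappears in the semiclassical limit. Next we observe that the operator which
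defines Kasparov's Dirac element is itself t-elliptic, so that the same formula
applies to it. What is left is an identity between symbol classes. It follows
from Bott periodicity and a homotopy of functions with values in a Clifford
algebra. We need no orbital calculus, no Poincar\'e duality and no homotopy of
operators on $TX$, and we use no lemma of \cite{Ka16} or \cite{Ka24}.

The first step is a transverse version of Connes' tangent groupoid argument
(\cite{Co}, II.5; see also \cite{Hi,MP}, and \cite{Ma} for symbols of order
$0$). The gain from convolution goes back to Atiyah \cite{At74} and is used in
\cite{Ka16}, 6.4, and in the key lemma of \cite{LRS}. For compact $G$ and $X$,
Atiyah also showed that the distributional index depends only on the class of
$\sigma_F|_Z$; see \cite{Ba} for a $KK$-theoretic treatment. The rotation in
the second step is modelled on Atiyah's proof of Bott periodicity \cite{At68},
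and the positivity which makes it work is the one that Kasparov uses in
\cite{Ka24}. What we add is the class $[Q]$ and the reduction of the theorem to
this finite-dimensional rotation.

We depart from the printed conventions of \cite{Ka24} in one respect: the sign
of the orbital Bott element $\gtf_\Gamma$ is reversed. The zero operator on the
circle shows that this is necessary (see A.2).

\bigskip
\noindent{\bf\large Brief contents:}
\medskip

\noindent-- Symbols and the semiclassical calculus: section 2.

\smallskip
\noindent-- The class $[Q]$ and the index: section 3.

\smallskip
\noindent-- The identity between symbol classes: section 4.

\smallskip
\noindent-- The index theorem: section 5.

\smallskip
\noindent-- Comparison with \cite{Ka24}: Appendix.

\bigskip
\noindent{\bf\large Notational references:}
\medskip

The following standard material is taken for granted.

\smallskip
\noindent-- The groups $KK^G$ and $\cR KK^G$, the product and its
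characterization by connections, and the commutativity of the exterior
product: \cite{Ka88}, section 2.

\smallskip
\noindent-- The descent $j^G$ to full crossed products, which is natural and
respects products: \cite{Ka88}, 3.11.

\smallskip
\noindent-- The semiclassical calculus, as stated in 2.3 below: \cite{Zw},
chapters 9 and 14, or \cite{DZ}, appendix E.

\smallskip
\noindent-- Bott periodicity, as stated in 4.1 below: \cite{Ka80}, section 5.

\section{Symbols and operators}

\subsection*{Notation}

The group $G$ and the manifold $X$ are second countable. The tangent bundle
$\tau$ is identified with its dual, its total space is $TX$, and
$\br\xi=(1+|\xi|^2)^{1/2}$. Let $f'_x:\gtg\to\tau_x$ be the infinitesimal
action and $\Gamma_x$ its image. Fix an invariant metric on the bundle
$X\times\gtg$ with $\|f'_x\|\le1$, and put
$$\varphi_x=(f'_xf'^*_x)^{1/2},\qquad q_x(\xi)=|\varphi_x\xi|^2,\qquad
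\mu_v(x,\xi)=(\xi,f'_xv)\quad(v\in\gtg).$$
Thus $\varphi_x$ is a non-negative operator with image $\Gamma_x$ and kernel
$\Gamma_x^\perp$. The closed set $\{q=0\}\subset TX$ is $Z$. If $\{v_j\}$ is a
basis of $\gtg$, then $q$ and $\sum\mu_{v_j}^2$ are comparable over each
compact subset of $X$.

Vector bundles $E$ are Hermitian and $G$-equivariant. We write $H_E=L^2(X,E)$
and $H=L^2(X)$, and $u_g$ for the action of $G$ on these spaces. The symbol of
$-i\partial/\partial x_k$ is $\xi_k$. Commutators are graded.

The algebra $\Ct(X)$ consists of the $C_0$-sections of the complex Clifford
bundle of $\tau$, where $w^2=|w|^2$. Its subalgebra $\CG(X)$ is generated by
the elements $\psi$ and $\psi f'(v)$, with $\psi\in C_0(X)$, $v\in\gtg$. Tensor
products of $C_0(X)$-algebras are graded and taken over $C_0(X)$. We put
$$\CtG(X)=\Ct(X)\hotimes\CG(X),\qquad \CG(TX)=C_0(TX)\hotimes\CG(X).$$
On the complex exterior bundle $\Lambda$ of $\tau$ there are two anticommuting
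Clifford actions, $c(w)=\ext w+\inter w$ and $\hat c(w)=i(\ext w-\inter w)$.

\subsection*{Symbol algebras}

\begin{defi}
Let $S^m_c(\End E)$ be the space of $\End E$-valued symbols of H\"ormander's
class $S^m_{1,0}$ which vanish for $x$ outside a compact set. Let
$\Sigma(\End E)$ be the closure of $S^0_c(\End E)$ in the sup-norm. The closed
ideal $\Str(\End E)$ consists of those $b\in\Sigma(\End E)$ for which every
$\eps>0$ admits a constant $C$ with
\begin{equation}\label{tr}
\|b(x,\xi)\|\le C\,(1+q_x(\xi))\br\xi^{-2}+\eps.
\end{equation}
In the scalar case we write $\Sigma$ and $\Str$. The $E$-valued symbols defined
in the same way form a Hilbert $\Str$-module $\Str(E)$, and
$\K(\Str(E))=\Str(\End E)$.
\end{defi}

\begin{lem}
$1^{\rm o}$ For $b\in\Str$ and $\eps,R>0$, the set $\{|b|\ge\eps,\ q\le R\}$ is
compact. Hence restriction to $Z$ is a homomorphism $r:\Str\to C_0(Z)$.

$2^{\rm o}$ Let $I$ be the closed ideal of $\Sigma$ generated by the functions
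$\psi\mu_v\br\xi^{-1}$, with $\psi\in C_c^\infty(X)$, $v\in\gtg$. Then
$\Str=I+C_0(TX)$, and $r$ is surjective with kernel $I$.
\end{lem}

\begin{proof}
$1^{\rm o}$ The set is closed and lies over a compact subset of $X$. Inequality
\eqref{tr} for $\eps/2$ bounds $\xi$ on it.

$2^{\rm o}$ By \eqref{tr}, $\Str$ is the closed ideal of the commutative
algebra $\Sigma$ generated by the functions $\psi\br\xi^{-2}$ and
$\psi q\br\xi^{-2}$. The former generate $C_0(TX)$. The latter generate $I$,
since $q$ is locally comparable with $\sum\mu_{v_j}^2$. The common zeros of $I$
in $TX$ form $Z$. So $I\cap C_0(TX)=C_0(TX-Z)$ and $\Str/I=C_0(Z)$.
\end{proof}

\subsection*{Semiclassical calculus}

Put $J_E=C_0((0,1],\K(H_E))$, and write $J$ in the scalar case. The elements of
$\M(J_E)$ are bounded families $P=\{P_h\}$, $0<h\le1$. The notation
$P\equiv P'$ means that $P-P'\in J_E$. Choose a locally finite smooth partition
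of unity $\sum\alpha_i^2=1$, with compact supports contained in charts over
which $E$ is trivialized. For $a\in S^m_c(\End E)$ let
$$\Op_h(a)=\sum\nolimits_i\alpha_i\,a(x,-ih\partial_x)\,\alpha_i,\qquad
\Op(a)=\{\Op_h(a)\}.$$
We quote the following facts \cite{Zw,DZ}.

\begin{prop}
Let $a,b\in S^0_c(\End E)$ and $e\in S^{-1}_c(\End E)$. Let $L$ be a first
order differential operator on $E$ with scalar principal symbol $\ell$.

$1^{\rm o}$ The family $\Op(a)$ is bounded and norm-continuous in $h$, and
modulo $J_E$ it is independent of the choices. The operators $\Op_h(e)$ are
compact.

$2^{\rm o}$ $\Op(a)\Op(b)\equiv\Op(ab)$, \ $\Op(a)^*\equiv\Op(a^*)$, \
$u_g\Op(a)u_g^{-1}\equiv\Op(g(a))$. If $a$ does not depend on $\xi$, then
$\Op(a)\equiv a$.

$3^{\rm o}$ $\{\Op_h(e)\,hL\}\equiv\Op(e\ell)$, and $[L,\Op_h(a)]$ is bounded
uniformly in $h$.
\end{prop}

In each congruence the remainder is $h$ times a compactly supported
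semiclassical operator of order $-1$, so it is compact and has norm $O(h)$.
Continuity in $h$ holds because $h\mapsto a(x,h\xi)$ is continuous in the
symbol topology.

The $*$-homomorphism $\Op:S^0_c(\End E)\to\M(J_E)/J_E$ is contractive for the
sup-norm, because $(C^2-a^*a)^{1/2}-C$ belongs to $S^0_c(\End E)$ when
$C>\sup\|a\|$. So it extends to $\Sigma(\End E)$. Evaluating at $h=1$, we also
get $\Op_1:\Sigma(\End E)\to\L(H_E)/\K(H_E)$.

\begin{defi}
Let $\tilde\Psi(\End E)$ be the $C^*$-algebra of all pairs $(a,P)$, where
$a\in\Sigma(\End E)$ and $P\in\M(J_E)$ represents $\Op(a)$. It is an extension
of $\Sigma(\End E)$ by $J_E$. Let $\Psi(\End E)$ be the ideal of pairs with
$a\in\Str(\End E)$. In the scalar case we write $\tilde\Psi$ and $\Psi$.
\end{defi}

The action of $G$ on these algebras is continuous. Indeed, it is continuous on
$J_E$. It is also continuous on the pairs $(a,\Op(a))$ with
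$a\in S^0_c(\End E)$: the generators of the action map $a$ to bounded symbols,
and by 2.3, $3^{\rm o}$, they have bounded commutators with $\Op(a)$. These two
kinds of elements span a dense subspace. The algebra $C_0(X,\End E)$ sits in
$\tilde\Psi(\End E)$ as constant families, and $C_c(X)$ contains an approximate
unit for $\tilde\Psi(\End E)$.

\subsection*{Transversal ellipticity}

\begin{defi}
A \emph{symbol} on $E$ is a bounded section $\sigma$ of $\End E$ over $TX$ such
that $\psi\sigma\in\Sigma(\End E)$ for all $\psi\in C_c(X)$. An operator
$F\in\L(H_E)$ \emph{has symbol} $\sigma$ if both $\psi F$ and $F\psi$ represent
$\Op_1(\psi\sigma)$ for all such $\psi$.
\end{defi}

This covers the bounded, properly supported operators of order $0$ in
H\"ormander's calculus, and also the coarse operators of \cite{Ka24} (see A.1).

\begin{defi}
Let $E$ be graded, and let a separable graded $G$-$C_0(X)$-algebra $A$ act on
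it through a graded, equivariant, $C_0(X)$-linear homomorphism
$A\to C_0(X,\End E)$. An odd, self-adjoint, $G$-invariant symbol $\sigma$ is
\emph{t-elliptic over} $A$ if
$$a(\sigma^2-1)\in\Str(\End E)\quad\hbox{and}\quad[\sigma,a]\in\Str(\End E)
\qquad\hbox{for all }a\in A.$$
The pair $(\Str(E),\sigma)$ then defines $[\sigma]\in\cR KK^G(X;A,\Str)$. We
put $[\sigma|_Z]=r_*[\sigma]\in\cR KK^G(X;A,C_0(Z))$.
\end{defi}

For $A=C_0(X)$ this is t-ellipticity in the sense of \cite{Ka24}, 8.4. The
ungraded case, with index in $K^1$, is included in the usual way by taking
$A=C_0(X)\otimes Cl_1$ and replacing $E$ with $E\otimes\C^2$. We need just one
other example.

\begin{ex}
Let $\CtG(X)$ act on $\Lambda$ by $w_1\oplus w_2\mapsto c(w_1)+\hat c(w_2)$.
The symbol $\beta=\hat c(\xi)\br\xi^{-1}$ is t-elliptic over $\CtG(X)$, by
lemma 2.2 and the identities
$$\beta^2-1=-\br\xi^{-2},\qquad[\beta,c(w)]=0,\qquad
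[\beta,\hat c(f'(v))]=2\mu_v\br\xi^{-1}.$$
Let $D=d+d^*$. The operator $F_X=D(1+D^2)^{-1/2}$ has symbol $\beta$. For a
closed manifold this is Seeley's theorem on powers of elliptic operators
\cite{Se}. The general case reduces to it, since modulo compact operators
$\psi F_X$ and $F_X\psi$ depend only on $D$ near $\supp\psi$ (finite
propagation speed; \cite{HR}, section 10.8).
\end{ex}

\section{The index as a deformation}

Let $B=C^*(G,C_0(Z))$. The equivariant surjection $\Psi\to C_0(Z)$,
$(a,P)\mapsto a|_Z$, has kernel $\Psi_0=\{(a,P):a\in I\}$. Full crossed
products preserve exact sequences, so the induced map $\rho:C^*(G,\Psi)\to B$
is surjective with kernel $C^*(G,\Psi_0)$. The covariant pair $(a,P)\mapsto P$,
$g\mapsto u_g$ gives a second homomorphism $\pi:C^*(G,\Psi)\to\M(J)$.

\begin{lem}
$\pi(\ker\rho)=J$.
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty(G)$ put $u(\phi)=\int\phi(g)u_g\,dg$. The products
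$Pu(\phi)$ with $(a,P)\in\Psi_0$ span a dense subspace of $\pi(\ker\rho)$.
Those with $a=0$ span a dense subspace of $J$. It remains to show that all of
them lie in $J$.

The pairs $(a,P)\in\tilde\Psi$ such that $Pu(\phi)\in J$ for every $\phi$ form
a closed left ideal which contains $J$. It is therefore the preimage of a
closed ideal of the commutative algebra $\Sigma$. So it is enough to treat the
generators $e\mu_v$ of $I$, where $e=\psi\br\xi^{-1}$. The operator
$L_v=i\frac d{dt}u_{\exp tv}|_{t=0}$ has symbol $\mu_v$. Also
$L_vu(\phi)=u(\phi_v)$, where $\phi_v(g)=i\frac d{dt}\phi(\exp(-tv)g)|_{t=0}$.
By 2.3,
\[
\Op(e\mu_v)\,u(\phi)\equiv\{\Op_h(e)\,hL_v\,u(\phi)\}
=\{h\Op_h(e)\,u(\phi_v)\}\in J.\qedhere
\]
\end{proof}

Let $\A$ be the image of $\kappa=(\rho,\pi):C^*(G,\Psi)\to B\oplus\M(J)$, and
let $\ev_0:\A\to B$ be the first projection. By the lemma, the sequence
$$0\longrightarrow J\longrightarrow\A\stackrel{\ev_0}{\longrightarrow}B
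\longrightarrow0$$
is exact. In particular $\A$ is separable. A proper action is amenable, so $B$
is nuclear \cite{AD}, and the sequence has a completely positive splitting
\cite{CE}. The ideal $J$ is contractible. By the exact sequences of $KK$-theory
(\cite{Bl}, 19.5), $[\ev_0]$ is invertible.

Evaluation of the second component at $h=1$ gives a homomorphism
$\ev_1:\A\to\K(H)$. Its values are compact because $\Str=I+C_0(TX)$: lemma 3.1
deals with $I$, and 2.3, $1^{\rm o}$, deals with $C_0(TX)$.

\begin{defi}
$[Q]=[\ev_0]^{-1}\otimes_\A[\ev_1]\in KK(B,\K(H))=K^0(B)$.
\end{defi}

\begin{theo}
Let $\sigma$ be t-elliptic over $A$, and let $F$ be an odd self-adjoint
operator with symbol $\sigma$. Then $(H_E,F)$ is a Fredholm module over
$C^*(G,A)$, and its class is
$$\ind(F)=j^G([\sigma|_Z])\otimes_B[Q]\in K^0(C^*(G,A)).$$
\end{theo}

\begin{proof}
We construct a cycle over $\A$ which is the symbol at $h=0$ and the operator at
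$h=1$.

\emph{The module.} Let $\Psi(E)$ be the corner of $\Psi(\End(E\oplus\C))$ which
consists of the pairs $(a,P)$ with $a\in\Str(E)$ and $P_h:H\to H_E$. It is a
graded equivariant Hilbert $\Psi$-module. The closed span of
$\Psi(E)\Psi(E)^*$ contains $J_E$ and maps onto $\Str(\End E)$. Hence
$\K(\Psi(E))=\Psi(\End E)$. This algebra is $\sigma$-unital, because $J_E$ and,
by \eqref{tr}, $\Str(\End E)$ are. So $\Psi(E)$ is countably generated.

\emph{The operator.} Take the partition of unity $\sum\alpha_i^2=1$ and
functions $\psi_i\in C_c(X)$, $0\le\psi_i\le1$, equal to $1$ on
$\supp\alpha_i$. Lift $\Op(\psi_i\sigma)$ to an odd self-adjoint
$P_i\in\M(J_E)$ of norm at most $\|\sigma\|$. The sum
$\F=\sum\alpha_iP_i\alpha_i$ converges strictly and has norm at most
$\|\sigma\|$. For $\psi\in C_c(X)$, both $\psi\F$ and $\F\psi$ are finite sums
which represent $\Op(\psi\sigma)$. Thus $(\sigma,\F)$ is a multiplier of
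$\tilde\Psi(\End E)$, and so of $\Psi(\End E)$.

Since $\sigma$ is invariant, the function
$g\mapsto\psi(g(\F)-\F)=g(g^{-1}(\psi)\F)-\psi\F$ has values in $J_E$, and it
is norm-continuous. We may therefore replace $\F$ with $\int\phi(g)g(\F)\,dg$,
where $\phi\in C_c(G)$ is non-negative with integral $1$, and assume that $\F$
is $G$-continuous.

For $a\in A$, the families $a(\F^2-1)$, $[\F,a]$ and $a(g(\F)-\F)$ define
elements of $\tilde\Psi(\End E)$ with symbols $a(\sigma^2-1)$, $[\sigma,a]$ and
$0$. So they are compact operators on $\Psi(E)$. We obtain a class
$[\F]\in KK^G(A,\Psi)$, and we put
$$y=\kappa_*\,j^G([\F])\in KK(C^*(G,A),\A).$$

\emph{The two ends.} The map $\Psi\to C_0(Z)$ sends $[\F]$ to $[\sigma|_Z]$,
and $\ev_0\circ\kappa=\rho$. By naturality of descent,
$y\otimes[\ev_0]=j^G([\sigma|_Z])$.

The map $\ev_1\circ\kappa$ is the integrated form of the covariant pair
$(a,P)\mapsto P_1$, $g\mapsto u_g$. So $y\otimes[\ev_1]$ is represented on the
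Hilbert space $\Psi(E)\otimes_\Psi H$. The map $(a,P)\otimes s\mapsto P_1s$
identifies this space with $H_E$, respects the actions of $A$ and $G$, and
turns $\F\otimes1$ into $\F_1$. Both $\F_1$ and $F$ have symbol $\sigma$. Their
difference becomes compact after multiplication on either side by $C_0(X)$, and
hence by $C^*(G,A)$. So $(H_E,F)$ is a Fredholm module in the class
$y\otimes[\ev_1]=y\otimes[\ev_0]\otimes[Q]$.
\end{proof}

\section{An identity between symbol classes}

In this section $KK_X(\cdot,\cdot)$ stands for $\cR KK^G(X;\cdot,\cdot)$. A dot
denotes the composition product, and $\hotimes$ the exterior product over
$C_0(X)$. For $w\in\tau_x$, let $\nu(w)$ be the element $w/\br w$ of the
Clifford algebra. It acts by left multiplication.

We recall Bott periodicity (\cite{Ka80}, section 5, theorem 7, applied to the
orthonormal frame bundle of $X$).

\begin{prop}
Let $\B\in KK_X(C_0(X),C_0(TX)\hotimes\Ct(X))$ be given by the operator
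$\nu(\xi)$ on the algebra $C_0(TX)\hotimes\Ct(X)$. Let
$\alpha\in KK_X(C_0(TX)\hotimes\Ct(X),C_0(X))$ be given by the field
$\{L^2(\tau_x)\otimes\Lambda_x\}$, with the Clifford action $c$ and the bounded
transform of the operator $d+d^*$ of $\tau_x$. Then $\B\cdot\alpha=1$.
\end{prop}

The algebra $\Str$ need not be separable. As in \cite{Ka24}, products over it
are formed over separable subalgebras. Fix a separable $G$-invariant
$C^*$-subalgebra $S\subset\Str$ with $C_0(X)S\subset S$. Kasparov's formulas
involve the following two elements.

\smallskip
\noindent-- The orbital Bott element $[\gtf_\Gamma]\in KK_X(S,\CG(TX))$. The
module is $\CG(TX)$, the algebra $S$ acts by multiplication, and the operator
is $\gtf_\Gamma=-\nu(\varphi_x\xi)$. This is a multiplier because
$\varphi=\lim_{\eps\to0}f'f'^*(f'f'^*+\eps)^{-1/2}$ uniformly. It defines a
cycle by lemma 2.2, $1^{\rm o}$.

\smallskip
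\noindent-- The fiberwise Dirac element $[d_\xi]\in KK_X(C_0(TX),\Ct(X))$. The
module is $\{L^2(\tau_x)\otimes Cl_{\tau_x}\}$. The operator is the bounded
transform of $-i\sum e_k\,\partial/\partial\xi_k$, where $\{e_k\}$ is an
orthonormal basis of $\tau_x$.

\smallskip
Example 2.7 provides a third element, $[\beta|_Z]\in KK_X(\CtG(X),C_0(Z))$.

\begin{theo}
$[\gtf_\Gamma]\cdot([d_\xi]\hotimes1_{\CG(X)})\cdot[\beta|_Z]=[r]$ in
$KK_X(S,C_0(Z))$.
\end{theo}

\begin{proof}
We denote points of $TX$ by $(x,\xi)$ and points of $Z$ by $(x,\eta)$. Note
that $\eta\perp\Gamma_x$ and $\varphi_x\eta=0$.

\emph{Step 1: moving the Dirac element to the right.} Define
$$\lambda\in KK_X(\CG(X),\Ct(X)\hotimes C_0(Z))$$
by the operator $\nu(\eta)$ on the algebra $\Ct(X)\hotimes C_0(Z)$, with
$\CG(X)$ acting by left multiplication. Since $\eta\perp\Gamma_x$, the
commutators of $\nu(\eta)$ with $\CG(X)$ vanish. Define
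$m\in KK_X(\Ct(X)\hotimes\Ct(X),C_0(X))$ by the bundle $\Lambda$ and the zero
operator, the two factors acting by $c$ and $\hat c$ respectively. At the level
of cycles,
$$[\beta|_Z]=(1\hotimes\lambda)\cdot(m\hotimes1).$$
Commutativity of the exterior product gives
$([d_\xi]\hotimes1)\cdot(1\hotimes\lambda)
=(1\hotimes\lambda)\cdot([d_\xi]\hotimes1)$. So the left side of the theorem is
$\gamma\cdot(\theta\hotimes1_{C_0(Z)})$, where
$$\gamma=[\gtf_\Gamma]\cdot(1_{C_0(TX)}\hotimes\lambda),\qquad
\theta=([d_\xi]\hotimes1_{\Ct(X)})\cdot m.$$

The element $\theta$ is given by the operator
$-i\sum c(e_k)\,\partial/\partial\xi_k$ on $\{L^2(\tau_x)\otimes\Lambda_x\}$,
with the Clifford action $\hat c$. Conjugation by $i^{\deg}$ sends $c$ to
$\hat c$ and $\hat c$ to $-c$, and it sends this operator to $d+d^*$. Thus
$\theta$ is $\alpha$ composed with the automorphism $w\mapsto-w$ of $\Ct(X)$.
Let $\B^-$ be the image of $\B$ under this automorphism; its operator is
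$\nu(-\xi)$. Then $\B^-\cdot\theta=1$ by 4.1. It is therefore enough to prove
that
\begin{equation}\label{goal}
\gamma=[r]\cdot(\B^-\hotimes1_{C_0(Z)}).
\end{equation}

\emph{Step 2: the rotation.} Both sides of \eqref{goal} lie in
$KK_X(S,{\cal C})$, where ${\cal C}=C_0(TX)\hotimes\Ct(X)\hotimes C_0(Z)$. This
is the algebra of $C_0$-sections of the Clifford bundle over
$W=TX\times_XZ=\{(x,\xi,\eta)\}$. For $0\le t\le\pi/2$ put
$$\xi_t=\xi\cos t+\eta\sin t,\qquad\eta_t=\eta\cos t-\xi\sin t,\qquad
w_t=\eta_t-\varphi_x\xi_t.$$
Let $b\in S$ act on the module ${\cal C}$ by the function $b(x,\xi_t)$, and
take the operator $\nu(w_t)$. This operator is odd, self-adjoint and invariant,
and it commutes with $S$. We get a homotopy of cycles provided that
$$b(x,\xi_t)(1-\nu(w_t)^2)=b(x,\xi_t)\br{w_t}^{-2}$$
vanishes at infinity on $[0,\pi/2]\times W$. Since $\varphi_x\eta=0$, we have
$(\eta_t,\varphi_x\xi_t)=-\sin t\cos t\,(\xi,\varphi_x\xi)\le0$. Therefore
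$$|w_t|^2\ge|\eta_t|^2+q_x(\xi_t).$$
On the set where $|b(x,\xi_t)|\br{w_t}^{-2}\ge\eps$, the vector $w_t$ is
bounded and $|b(x,\xi_t)|\ge\eps$. So $\eta_t$ is bounded, and $(x,\xi_t)$
stays in a compact set by lemma 2.2, $1^{\rm o}$. As
$|\xi|^2+|\eta|^2=|\xi_t|^2+|\eta_t|^2$, the set is compact, as required.

\emph{Step 3: the ends of the rotation.} At $t=\pi/2$ we have $\xi_t=\eta$ and
$w_t=-\xi$. This is the right side of \eqref{goal}.

At $t=0$ we have $\xi_0=\xi$ and $w_0=\eta-\varphi_x\xi$. To see that this
cycle represents the product $\gamma$, we check the connection and positivity
conditions. Let $e\in\CG(TX)$ be homogeneous and compactly supported. Its
commutator with $\nu(\eta)$ is zero, so
$$\nu(w_0)\,e-(-1)^{\deg e}e\,\nu(\eta)=(\nu(w_0)-\nu(\eta))\,e.$$
This belongs to ${\cal C}$, because $w_0-\eta$ is bounded on the support of
$e$, so that $\nu(w_0)-\nu(\eta)\to0$ there as $\eta\to\infty$. Such elements
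$e$ span a dense $*$-subalgebra, so $\nu(w_0)$ is a $\nu(\eta)$-connection.
Finally,
\[
[\gtf_\Gamma,\nu(w_0)]=2q_x(\xi)\br{\varphi_x\xi}^{-1}\br{w_0}^{-1}\ge0.
\qedhere
\]
\end{proof}

\section{Index theorem for t-elliptic operators}

Let $F$ have a t-elliptic symbol $\sigma_F$. The cycle $[\sigma_F]$ is defined
over a separable algebra $S$ as in section 4. For instance, one can intersect
$\Str$ with the $C^*$-subalgebra of $\Sigma$ generated by $C_0(X)$ and the
coefficients $(s,\sigma_Fs')$, where $s,s'\in C_0(X,E)$. We fix any such $S$.
The elements in the theorem are those of \cite{Ka24}, example 8.6 and section
10 (see also \cite{Ro}).

\begin{defi}
The \emph{tangent-Clifford symbol} and the \emph{Clifford symbol} of $F$ are
$$[\sigma_F^{tcl}]=[\sigma_F]\cdot[\gtf_\Gamma],\qquad
[\sigma_F^{cl}]=[\sigma_F^{tcl}]\cdot([d_\xi]\hotimes1_{\CG(X)}).$$
The \emph{Dirac element} $[d_{X,\Gamma}]\in K^0(C^*(G,\CtG(X)))$ is the class
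of the Fredholm module $(H_\Lambda,F_X)$ of example 2.7. The \emph{Dolbeault
elements} are
\begin{align*}
[\D^{cl}_{X,\Gamma}]&=j^G([d_\xi]\hotimes1_{\CG(X)})\otimes[d_{X,\Gamma}]
\in K^0(C^*(G,\CG(TX))),\\
[\D_{X,\Gamma}]&=j^G([\gtf_\Gamma])\otimes[\D^{cl}_{X,\Gamma}]
\in K^0(C^*(G,S)).
\end{align*}
\end{defi}

\begin{theo}[Kasparov]
Suppose that a Lie group $G$ acts properly and isometrically on a complete
Riemannian manifold $X$. Let $F$ be a t-elliptic operator of order $0$ on $X$,
graded or ungraded, which is $G$-invariant, properly supported and
$L^2$-bounded. Then, in $K^*(C^*(G,C_0(X)))$,
\begin{align*}
\ind(F)&=j^G([\sigma_F^{cl}])\otimes[d_{X,\Gamma}]\\
&=j^G([\sigma_F])\otimes[\D_{X,\Gamma}]\\
&=j^G([\sigma_F^{tcl}])\otimes[\D^{cl}_{X,\Gamma}].
\end{align*}
\end{theo}

\begin{proof}
The three right sides are equal by associativity of the product. Theorem 3.3,
applied to $F_X$, gives $[d_{X,\Gamma}]=j^G([\beta|_Z])\otimes[Q]$. By theorem
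4.2,
$$[\D_{X,\Gamma}]
=j^G\big([\gtf_\Gamma]\cdot([d_\xi]\hotimes1)\cdot[\beta|_Z]\big)\otimes[Q]
=j^G([r])\otimes[Q].$$
Hence $j^G([\sigma_F])\otimes[\D_{X,\Gamma}]=j^G([\sigma_F|_Z])\otimes[Q]$.
This is $\ind(F)$ by theorem 3.3, applied to $F$.
\end{proof}

\appendix
\section{Appendix: Comparison with \cite{Ka24}}

\subsection{Coarse symbols and operators}

The symbols of \cite{Ka24}, 3.5 and 7.1, are only required to be continuous in
$x$ uniformly in $\xi$, and to satisfy $\|d_\xi a\|\le C\br\xi^{-1}$ locally in
$x$. Suppose that such an $a$ is supported over a compact subset of a chart.
Take a smooth bump function $\chi$ with integral $1$ and put
$$a_\eps(x,\xi)=\int a(x+\eps y,\,\xi+\eps\br\xi\zeta)\,\chi(y,\zeta)\,dy\,d\zeta.$$
After a change of variables all derivatives fall on $\chi$ and the Jacobian,
and each $\xi$-derivative gains a factor $\br\xi^{-1}$. So $a_\eps\in S^0_c$.
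The two hypotheses show that $a_\eps\to a$ uniformly. Thus these symbols are
symbols in the sense of 2.5. The same holds for continuous symbols which
satisfy the hypotheses only for large $\xi$, since $C_0(TX)\subset\Sigma$.

Modulo locally compact operators, the coarse operator with symbol $\sigma$ is a
limit of Riemann sums of cut-off Fourier multipliers
$\sigma(x_i,-i\partial_x)$ in normal charts. A Fourier multiplier depends
continuously on its symbol in the sup-norm, so by the above approximation each
sum has a symbol in the sense of 2.5. These symbols converge to $\sigma$
uniformly over compact subsets of $X$. As $\Op_1$ is contractive, the limit
operator has symbol $\sigma$.

\subsection{The sign of $\gtf_\Gamma$}

In \cite{Ka24} the operator $\gtf_\Gamma$ is printed as $+\nu(\varphi_x\xi)$.
Take $G=X=S^1$ with $\varphi=1$, and let $F=0$ on the trivial even line bundle.
Then $C^*(G,C(X))=\K(H)$, and $\ind(F)=1\in\Z$. Here
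$\CtG(X)=C(X,\End\Lambda)$, and $[d_{X,\Gamma}]$ is the class of a Morita
equivalence. Let $e$ be a unit tangent vector. With $\gtf_\Gamma=\pm\nu(\xi)$,
the first formula of the theorem gives the index of
$$\pm\xi\,\hat c(e)-i\,c(e)\,\partial/\partial\xi$$
from even to odd forms. This operator is $-i(\partial/\partial\xi\mp\xi)$ on
$L^2({\bf R})$, and its index is $\mp1$. So the lower sign is the correct one.
Equivalently, one can keep the printed $\gtf_\Gamma$ and let $\Gamma$ act by
$-\hat c$ in the Dirac element.

\subsection{The Dolbeault elements}

In \cite{Ka24} the Dolbeault elements are obtained from $[d_{X,\Gamma}]$ by
means of $[d_\xi]$ and $[\gtf_\Gamma]$, as in definition 5.1. That paper also
describes a representative of $[\D^{cl}_{X,\Gamma}]$ on the manifold $TX$. We
neither use nor reprove this description.

Nor do we use the assertion in \cite{Ka24}, 7.10, that $[\gtf_\Gamma]$ is an
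equivalence. It fails for $G=X=S^1$. There $\Str=\Sigma$, and the unitaries
$\br\xi^{it}$ with $t\ne0$ have no bounded continuous logarithm. Taking
determinants, we see that $t\mapsto[\br\xi^{it}]$ embeds ${\bf R}$ in
$K_1(\Str)$, whereas $K_1(\CG(TX))=\Z$. This is why theorem 4.2 compares
classes only after restriction to $Z$. By theorem 3.3, nothing more is needed
for the index.

\end{document}
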